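\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]

\begin{document}

\title{On the asymptotic completeness for Stark Hamiltonians with arbitrary time dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a constant electric field ionizes every state of a quantum particle in a short range potential, however large the potential is and however it depends on time. Using an exponential weight on a half space, we prove a global local decay estimate in every dimension and deduce that the wave operators are unitary. Moving Coulomb singularities are allowed. In particular, asymptotic completeness holds for the hydrogen atom in any continuous periodic electric field with nonzero mean. We also find the longest possible lifetime in a weak field of strength $E$. Among time dependent potentials supported in a fixed slab and of size $\gamma$ in $L^1_{x_1}L^\infty_{t,x'}$, it is $\exp((1+o(1))\gamma^3/(6E))$.
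\end{abstract}

\section{Introduction}
This paper concerns the long time dynamics of the Schr\"odinger equation
\begin{equation}\label{eq:main}
i\partial_tu=H_0u+V(t,x)u,\qquad H_0=-\Delta-Ex_1,\qquad u(0)=u_0\in L^2(\R^d),
\end{equation}
where $d\geq1$, $E>0$ and $V$ is real. It describes a charged particle in a constant electric field. The $L^2$ norm is conserved, but this does not tell whether the particle stays near the potential or is carried away by the field.

For static short range potentials the answer goes back to Avron-Herbst \cite{AH}, Herbst \cite{He} and Yajima \cite{Ya79}. Under mild regularity assumptions there are no bound states and the wave operators are unitary. A deep well confines a classical particle forever, while the quantum particle tunnels out. In a weak field this takes an exponentially long time, see Harrell-Simon \cite{HS}.

Time dependent potentials arise when the nuclei move, or when an oscillating field is added to the constant one. For periodic fields with nonzero mean, M\o ller \cite{Mo} proved asymptotic completeness through the spectral analysis of the Floquet Hamiltonian. Adachi-Kimura-Shimizu \cite{AKS} allowed local singularities of type $|x|^{-1+\epsilon}$ for $d\geq3$, which just misses the hydrogen atom. Fields converging to a constant were studied by Yokoyama \cite{Yo}. In the absence of a constant field, complete ionization is known for particular periodic models, see \cite{CLS}, \cite{CLT}.

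For general time dependence there is no conserved energy or quasi-energy. The available methods typically require a small potential, as in Rodnianski-Schlag \cite{RS}, or describe the scattering states without excluding a trapped part, as in Kitada-Yajima \cite{KY}. This leaves the following question. Can a suitably driven potential hold the particle against the field forever? The leak to be cancelled is exponentially small, and a whole function of $(t,x)$ is available to cancel it. We prove that this is nevertheless impossible.

We call a real measurable potential \emph{short range} if $V=V_1+V_2$, where
\begin{itemize}
\item $|V_1(t,x)|\leq q(|x_1|)$ for a bounded, positive, nonincreasing function $q$ with
\begin{equation}\label{eq:dini}
\int_1^\infty q(s)s^{-\frac12}ds<\infty;
\end{equation}
\item $V_2\in L^\infty_tL^r_x$ for some $\max(1,\frac d2)<r<\infty$, and $V_2$ is supported in a slab $\{|x_1|\leq R\}$.
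\end{itemize}
For such $V$ the solution of \eqref{eq:main} is $u(t)=\cU(t)u_0$ with $\cU(t)$ unitary, see Section 2. The first theorem gives integrated local decay and asymptotic completeness.

\begin{thm}\label{thm:ac}
Let $V$ be short range. Then every solution of \eqref{eq:main} satisfies
\begin{equation}\label{eq:ild}
\int_{\R}\int_{\R^d}q(|x_1|)|u(t,x)|^2dxdt\leq C\|u_0\|_{L^2}^2,
\end{equation}
where $C$ depends only on $d$, $E$, $q$, $r$, $R$ and $\|V_2\|_{L^\infty_tL^r_x}$. The global Strichartz estimates
\[
\|u\|_{L^b_tL^c_x(\R\times\R^d)}\leq C_b\|u_0\|_{L^2},\qquad \frac2b+\frac dc=\frac d2,\quad 2<b\leq\infty,\quad 2\leq c<\infty,
\]
hold as well. Moreover the strong limits
\[
W_\pm=\lim_{t\to\pm\infty}\cU(t)^{-1}e^{-itH_0}
\]
exist and are unitary on $L^2(\R^d)$. In particular, for every $u_0\in L^2$ and $L\in\R$,
\[
\lim_{t\to\pm\infty}\|u(t)-e^{-itH_0}W_\pm^*u_0\|_{L^2}=0,\qquad \lim_{t\to\pm\infty}\|u(t)\|_{L^2(x_1\leq L)}=0.
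\]
\end{thm}

\begin{Remark}
We assume no smallness, no periodicity, no differentiability in $t$ or $x$, and no decay of $V_1$ orthogonal to the field. The constants are uniform in $V$. Hence the estimates and the scattering also hold for solutions of nonlinear equations with $V=V(t,x,u)$ real and $|V|\leq q(|x_1|)$.
\end{Remark}

\begin{Remark}
For $q(s)=(1+s)^{-\sigma}$, condition \eqref{eq:dini} reads $\sigma>\frac12$. This range is optimal already for static potentials, by Ozawa \cite{Oz}. For local decay alone, $V$ need not decay as $x_1\to-\infty$, see Proposition \ref{prop:half}.
\end{Remark}

Although driving cannot prevent ionization, it might delay it. To measure this, fix $\gamma,R>0$ and let $\mathcal V$ be the set of real bounded measurable potentials such that
\[
|V(t,x)|\leq\rho(x_1)\quad\text{for some $\rho$ supported in $[-R,R]$ with }\int\rho\leq\gamma.
\]
Define the maximal sojourn time in the slab by
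\[
\cT(E)=\sup\Big\{\int_\R\int_{|x_1|\leq R}|u|^2dxdt:\ V\in\mathcal V,\ \|u_0\|_{L^2}=1\Big\}.
\]

\begin{thm}\label{thm:life}
For all $d\geq1$ and $\gamma,R>0$,
\[
\lim_{E\to0^+}E\log\cT(E)=\frac{\gamma^3}{6}.
\]
\end{thm}

\begin{Remark}
The constant $\gamma^3/6$ is the tunnelling exponent of the static well $-\gamma\delta(x_1)$, and our lower bound uses static wells only. So within $\mathcal V$, no time dependence improves on the best static exponent.
\end{Remark}

A change of frame turns an oscillating field into a motion of the potential. Theorem \ref{thm:ac} then applies to one electron atoms and molecules.

\begin{cor}\label{cor:H}
Let $\mathcal E(t)=Ee_1+\frac12\ddot\alpha(t)$ with $E>0$ and $\alpha\in C^2(\R;\R^3)$. Let $Z_1,\dots,Z_J\in\R$ and let $y_1,\dots,y_J:\R\to\R^3$ be measurable. Assume that the first components of $\alpha$ and of the $y_j$ are bounded. Then for every $L^2$ solution of
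\[
i\partial_t\psi=\Big(-\Delta-\mathcal E(t)\cdot x-\sum_{j=1}^J\frac{Z_j}{|x-y_j(t)|}\Big)\psi
\]
there are solutions $\psi_\pm$ of the equation without the Coulomb terms such that $\|\psi(t)-\psi_\pm(t)\|_{L^2}\to0$ as $t\to\pm\infty$. The maps $\psi(0)\mapsto\psi_\pm(0)$ are unitary, and $\|\psi(t)\|_{L^2(x_1\leq L)}\to0$ for every $L$.
\end{cor}

This covers every continuous periodic field with nonzero mean, and a nonzero constant field plus finitely many oscillating fields with arbitrary amplitudes and frequencies. To our knowledge the result is new for hydrogen even in the periodic case. Fields with zero mean and many body systems are not treated here.

We now explain the proof. Local decay is usually derived from a positive commutator. Here the commutator with the momentum is $E-\partial_1V$, which has no sign inside a well. In the static and periodic theories the bad term is compact after localizing the energy or quasi-energy, and eigenvalues are then excluded separately. Neither step is available for general $V(t,x)$.

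We use instead that unitarity bounds the solution at both ends of any time interval. Write $u$ by the retarded Duhamel formula, starting from an incoming state $u_-$, and by the advanced one, starting from an outgoing state $u_+$. For any Fourier multipliers with $B_-+B_+=1$ we get
\begin{equation}\label{eq:idea}
u=B_-e^{-itH_0}u_-+B_+e^{-itH_0}u_++K(Vu),\qquad K=B_-\cR^++B_+\cR^-,
\end{equation}
where $\cR^\pm$ are the two Duhamel operators and $\|u_\pm\|_{L^2}=\|u_0\|_{L^2}$. This is an incoming/outgoing decomposition in the manner of Enss \cite{En}. We take $B_\pm$ to be entire functions of the momentum $\xi_1$ which are genuine cutoffs on the complex line $\operatorname{Im}\xi_1=\kappa$. Then $e^{\kappa x_1}Ke^{-\kappa x_1}$ has a factor $e^{-\kappa(t-s)^2/2}$ in its kernel, and for large $\kappa$ it absorbs the whole potential on a half space $\{x_1<L\}$. Solving forward or backward according to the sign of the frequency, under an exponential weight, is a device of Kenig-Ponce-Vega \cite{KPV} and Ionescu-Kenig \cite{IK} in unique continuation. The gain from acceleration also appears in the Carleman estimates of Escauriaza-Kenig-Ponce-Vega \cite{EKPV}.

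On the real line $B_\pm$ are only bounded by $e^{4\kappa^3}$. The point is that this loss multiplies only $u_\pm$ and the part of $V$ beyond the hyperplane $\{x_1=L\}$, and that it does not depend on $L$. We can therefore choose $\kappa$ first and then move the hyperplane until that part is small.

For Theorem \ref{thm:life} we reduce to an ordinary differential equation in $x_1$. Its Green's function, corrected by a rank one term which unitarity controls, is at most $(1+o(1))/(2\kappa)$ in the weight $e^{\kappa x_1}$. We conclude as in the eigenvalue bound of Abramov-Aslanyan-Davies \cite{AAD}.

Section 2 collects the formulas and smoothing estimates for $H_0$. Section 3 contains the weighted estimate on half spaces and the proofs of Theorem \ref{thm:ac} and Corollary \ref{cor:H}. Section 4 proves Theorem \ref{thm:life}.

\section{Preliminaries and free smoothing estimates}
Write $x=(x_1,x')$, $D=-i\partial_1$, $\jb s=(1+s^2)^{1/2}$ and $U(t)=e^{-itH_0}$. When $d=1$ the variable $x'$ is absent. For $F$ compactly supported in time set
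\[
\cR^+F(t)=-i\int_{-\infty}^tU(t-s)F(s)ds,\qquad \cR^-F(t)=i\int_t^\infty U(t-s)F(s)ds.
\]
These two operators are adjoint to each other.

We first recall the spectral theory of $h=D^2-Ex_1$ on $L^2(\R)$, see \cite{AH}, \cite{He}. Put
\[
A_\mu(x_1)=E^{-\frac16}\Ai(z),\qquad \Gamma^\pm_\mu(x_1)=E^{-\frac16}(\Bi\pm i\Ai)(z),\qquad z=-E^{-\frac23}(Ex_1+\mu).
\]
The map $f\mapsto\int A_\mu f\,dx_1$ is unitary onto $L^2(d\mu)$ and turns $h$ into multiplication by $\mu$. The kernel of $(h-\mu\mp i0)^{-1}$ is
\[
G^\pm_\mu(x_1,y)=\pi A_\mu(\min(x_1,y))\,\Gamma^\pm_\mu(\max(x_1,y)).
\]
Denote
\[
\tilde v(\tau,x_1,\eta)=\iint e^{it\tau-ix'\cdot\eta}v\,dtdx',\qquad f^\sharp(\mu,\eta)=\int A_\mu(x_1)e^{-ix'\cdot\eta}f\,dx,\qquad \mu=\tau-|\eta|^2.
\]
Then $v=U(t)f+\cR^\pm F$ satisfies
\begin{equation}\label{eq:green}
\tilde v(x_1)=2\pi f^\sharp A_\mu(x_1)-\int G^\pm_\mu(x_1,y)\tilde F(y)dy.
\end{equation}
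We need the classical bounds \cite{Ol}, for $j=0,1$ and real $z$,
\begin{equation}\label{eq:airy}
|\Ai^{(j)}(z)|\leq C\jb z^{\frac j2-\frac14}e^{-\frac23z_+^{3/2}},\qquad |\Bi^{(j)}(z)|\leq C\jb z^{\frac j2-\frac14}e^{\frac23z_+^{3/2}},
\end{equation}
and the asymptotics as $z\to+\infty$, which may be differentiated once,
\begin{equation}\label{eq:asym}
\Ai(z)\sim\frac{e^{-\frac23z^{3/2}}}{2\sqrt\pi z^{1/4}},\qquad \Bi(z)\sim\frac{e^{\frac23z^{3/2}}}{\sqrt\pi z^{1/4}}.
\end{equation}

Rescaling $t$ and $x$ preserves the class of short range potentials, so until the end of Section 3 we take $E=1$. The Avron-Herbst formula reads
\begin{equation}\label{eq:AH}
\widehat{U(t)f}(\xi)=e^{-i(t|\xi|^2-t^2\xi_1+t^3/3)}\hat f(\xi-te_1).
\end{equation}
It gives $|U(t)f|(x)=|e^{it\Delta}f|(x-t^2e_1)$ and $U(t)m(D)=m(D-t)U(t)$. Fix the exponents
\[
p=\frac{2r}{r-1}\in(2,\infty),\qquad a=\frac{4r}d>2.
\]
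Multiplication by an $L^r$ function maps $L^p$ to $L^{p'}$. The dispersive and Strichartz estimates for $e^{it\Delta}$ (see \cite{KT}) carry over to $U(t)$. In particular
\begin{equation}\label{eq:disp}
\|U(t)\|_{L^{p'}\to L^p}\leq C|t|^{-\frac d{2r}},\qquad \|U(t)f\|_{L^a_tL^p_x}\leq C\|f\|_{L^2}.
\end{equation}
We work in the dual pair of spaces
\[
Z=L^2_{t,x}\cap L^2_tL^p_x,\qquad Z'=L^2_{t,x}+L^2_tL^{p'}_x.
\]

Two standard facts will be used. By the Christ-Kiselev lemma \cite{CK}, an integral operator bounded from $L^2_t$ to $L^b_t$ with $b>2$, with values in Banach spaces, stays bounded when its kernel is restricted to $s<t$. Also, a multiplier of bounded variation is a superposition of projections onto half lines, so
\begin{equation}\label{eq:BV}
\|m(D)\|_{L^\ell\to L^\ell}\leq C_\ell(\|m\|_{L^\infty}+\|m'\|_{L^1}),\qquad 1<\ell<\infty.
\end{equation}

For real $V\in L^\infty_{t,x}+L^\infty_tL^r_x$, equation \eqref{eq:main} has a unique solution in $C(\R;L^2)\cap L^a_{loc}L^p$, and the propagator is unitary. This is Yajima's theorem \cite{Ya87}, applied in the accelerated frame $x-t^2e_1$. If $V$ vanishes for $|t|>T$, the solution is free outside $[-T,T]$. Hence
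\begin{equation}\label{eq:two}
u=U(t)u_-+\cR^+(Vu)=U(t)u_++\cR^-(Vu),\qquad \|u_\pm\|_{L^2}=\|u_0\|_{L^2}.
\end{equation}

Let $S_n=\{n\leq x_1<n+1\}$ for $n\in\mathbb Z$. A \emph{step weight} is a function $w(x_1)\geq0$ which is constant on each $S_n$ and satisfies
\[
[w]:=\sup_{\mu\in\R}\int w(y)\jb{y+\mu}^{-\frac12}dy<\infty.
\]
Note that $\|w\|_{L^\infty}\leq C[w]$. In Sections 2 and 3, $C$ depends only on $d$ and $r$ unless otherwise indicated. The next lemma is a form of the Kato smoothing estimate \cite{Ka} for $H_0$.

\begin{Lem}\label{lem:free}
Let $w,w_1$ be step weights, let $f\in L^2$, and let $g\in L^2_{t,x}$ have compact support in time. Put
\[
v=U(t)f+\cR^\pm(w^{\frac12}g),\qquad N=\|f\|_{L^2}+[w]^{\frac12}\|g\|_{L^2_{t,x}}.
\]
Then
\begin{equation}\label{eq:free}
\|w_1^{\frac12}v\|_{L^2_{t,x}}\leq C[w_1]^{\frac12}N,\qquad \sup_n\|\one_{S_n}v\|_Z\leq CN.
\end{equation}
If $B'$ is a Schwartz function, the same estimates hold for $B(D)v$, with $C$ depending also on $B$.
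\end{Lem}

\begin{proof}
By density we may assume that $f$ and $F=w^{1/2}g$ are smooth and compactly supported. Since $z$ decreases with $x_1$, the exponential factors from \eqref{eq:airy} have product at most $1$ in $G^\pm_\mu$. Thus
\[
|\partial_1^jG^\pm_\mu(x_1,y)|\leq C\jb{x_1+\mu}^{\frac j2-\frac14}\jb{y+\mu}^{-\frac14},\qquad j=0,1.
\]
By \eqref{eq:green} and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:pt}
|\partial_1^j\tilde v(x_1)|\leq C\jb{x_1+\mu}^{\frac j2-\frac14}\,\Omega(\tau,\eta),\qquad \Omega=|f^\sharp|+[w]^{\frac12}\|\tilde g\|_{L^2_{x_1}}.
\end{equation}
Plancherel's theorem gives $\|\Omega\|_{L^2}\leq CN$. The first estimate in \eqref{eq:free} follows, and so does the $L^2$ part of the second.

For the $L^p$ part, let $\chi(x_1)$ be a fixed test function translated by $n$. Using \eqref{eq:pt} and $\|\cdot\|_{H^{1/2}}^2\leq\|\cdot\|_{L^2}\|\cdot\|_{H^1}$ in $x_1$, we get, uniformly in $n$,
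\begin{equation}\label{eq:half}
\|\jb D^{\frac12}(\chi v)\|_{L^2_{t,x}}\leq C_\chi N.
\end{equation}
The case $g=0$ gives by duality
\begin{equation}\label{eq:halfdual}
\Big\|\int U(-s)\chi\jb D^{\frac12}g_1(s)ds\Big\|_{L^2}\leq C_\chi\|g_1\|_{L^2_{t,x}}.
\end{equation}
Now take $\chi=1$ on $S_n$, and let $\zeta_k(t)=\zeta(t-k)$ with $\zeta\in C_c^\infty$ equal to $1$ on $[0,1]$. Then $\zeta_k\chi v=\cR^+F_k$, where
\[
F_k=i\zeta_k'\chi v+\zeta_k\big(\chi F+2\partial_1(\chi'v)-\chi''v\big).
\]
Apply \eqref{eq:halfdual} with a larger cutoff, then \eqref{eq:disp} and the Christ-Kiselev lemma. We obtain
\[
\|\zeta_k\chi v\|_{L^2_tL^p_x}\leq C\|\zeta_k\chi v\|_{L^a_tL^p_x}\leq C\|\jb D^{-\frac12}F_k\|_{L^2_{t,x}}.
\]
By \eqref{eq:half} and $\|F\|_{L^2}\leq CN$, the squares of the right hand sides sum over $k\in\mathbb Z$ to at most $CN^2$. This proves \eqref{eq:free}.

Finally, if $B'$ is Schwartz, then $x_1$ times the convolution kernel of $B(D)$ is Schwartz. Together with \eqref{eq:BV} this yields
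\[
\|\one_{S_n}B(D)\one_{S_k}\|_{L^\ell\to L^\ell}\leq C_B\jb{n-k}^{-3},\qquad \ell=2,p.
\]
So the second estimate in \eqref{eq:free} passes to $B(D)v$. So does the bound $\|\tilde v\|_{L^2(n,n+1)}\leq C\jb{n+\mu}^{-1/4}\Omega$ from \eqref{eq:pt}. This implies the first estimate because $w_1$ is constant on each $S_n$.
\end{proof}

We record the dual statements. If $F$ is supported in $\{|x_1|\leq L\}$, then
\begin{equation}\label{eq:dual}
\begin{split}
\|w_1^{\frac12}\cR^\pm F\|_{L^2_{t,x}}&\leq C_L[w_1]^{\frac12}\|F\|_{Z'},\\
\Big\|\int U(-s)(F+w^{\frac12}g)(s)ds\Big\|_{L^2}&\leq C_L\|F\|_{Z'}+C[w]^{\frac12}\|g\|_{L^2_{t,x}}.
\end{split}
\end{equation}

From now on $w$ denotes the function equal to $\sup_{S_n}q(|x_1|)$ on $S_n$. For integers $L\geq1$ put
\[
w_L^+=w\one_{x_1\geq L},\qquad w_L^-=w\one_{x_1<-L},\qquad \delta_L=[w_L^++w_L^-].
\]
We have $w(y)\leq q((|y|-1)_+)$, and the right hand side is even and nonincreasing in $|y|$. By the Hardy-Littlewood rearrangement inequality, \eqref{eq:dini} and dominated convergence, $[w]<\infty$ and
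\begin{equation}\label{eq:tail}
\delta_L\leq\int\min\big(q(L-1),q((|y|-1)_+)\big)\jb y^{-\frac12}dy\longrightarrow0\quad\text{as }L\to\infty.
\end{equation}

\section{Integrated local decay and asymptotic completeness}
Let $\Phi$ be the entire function $\Phi(\lambda)=\frac12+\pi^{-1/2}\int_0^\lambda e^{-s^2}ds$. For $\kappa\geq1$ define
\[
B_\pm(\xi_1)=\Phi\big(\pm2\sqrt\kappa(\xi_1-i\kappa)\big),\qquad K=B_-(D)\cR^++B_+(D)\cR^-.
\]
Then $B_++B_-=1$. On the real line $B_\pm'$ are Schwartz functions with $\|B_\pm'\|_{L^1}=e^{4\kappa^3}$, so Lemma \ref{lem:free} applies to $B_\pm$ with a constant $C_\kappa$. We first show that $K$ is small in the exponential weight.

\begin{Lem}\label{lem:K}
Let $\theta=\min(\frac14,\frac12-\frac d{4r})>0$. Suppose that $F\in Z'$ has compact support in time and vanishes for large positive $x_1$. Then
\[
\|e^{\kappa x_1}KF\|_Z\leq C\kappa^{-\theta}\|e^{\kappa x_1}F\|_{Z'},
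\]
where $C$ does not depend on $\kappa\geq1$ or on the support of $F$.
\end{Lem}

\begin{proof}
By density we may take $F\in C_c^\infty$. Let $B_t=B_-$ for $t>0$ and $B_t=B_+$ for $t<0$. In the strip $0\leq\operatorname{Im}\xi_1\leq\kappa$, the function $B_t$ is bounded and has Gaussian decay as $t\operatorname{Re}\xi_1\to+\infty$. Hence $B_t(\xi_1)e^{-it\xi_1^2}$ is bounded in the strip. For $f\in C_c^\infty$ we can therefore shift the $\xi_1$ contour in \eqref{eq:AH} by $i\kappa$, and we find
\[
e^{\kappa x_1}B_t(D)U(t)f=e^{it\kappa^2}m_t(D)U(t)(e^{\kappa x_1}f),
\]
where
\[
m_t(\xi_1)=\Phi\big(-2\sqrt\kappa\,\xi_1\operatorname{sgn}t\big)e^{\kappa(2t\xi_1-t^2)}.
\]
In the variables $\sigma=\sqrt\kappa|t|$ and $\lambda=\sqrt\kappa\,\xi_1\operatorname{sgn}t$ we have $m_t=\Phi(-2\lambda)e^{2\sigma\lambda-\sigma^2}$. For $\lambda\leq0$ this is at most $e^{-\sigma^2}$. For $\lambda>0$ we have $\Phi(-2\lambda)\leq e^{-4\lambda^2}$, so $m_t\leq e^{-3\sigma^2/4}$. Since $\Phi$ is log-concave on $\R$, so is $m_t$. Its total variation is therefore at most twice its maximum, and \eqref{eq:BV} gives
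\begin{equation}\label{eq:mt}
\|m_t(D)\|_{L^\ell\to L^\ell}\leq C\omega_\kappa(t),\qquad \omega_\kappa(t)=e^{-\kappa t^2/2},\qquad \ell=2,p.
\end{equation}

Put $g=e^{\kappa x_1}F$. Then $e^{\kappa x_1}KF=\mathcal Kg$ with
\[
\mathcal Kg(t)=-i\int\operatorname{sgn}(t-s)e^{i(t-s)\kappa^2}m_{t-s}(D)U(t-s)g(s)ds.
\]
By \eqref{eq:mt}, \eqref{eq:disp} and Young's inequality in time,
\[
\|\mathcal K\|_{L^2_{t,x}\to L^2_{t,x}}\leq C\kappa^{-\frac12},\qquad
\|\mathcal K\|_{L^2_tL^{p'}_x\to L^2_tL^p_x}\leq C\int\omega_\kappa(t)|t|^{-\frac d{2r}}dt\leq C\kappa^{-\frac12+\frac d{4r}}.
\]
Next, the Cauchy-Schwarz inequality in $s$ gives
\[
\|\mathcal Kg\|_{L^2_tL^p_x}^2\leq C\|\omega_\kappa\|_{L^1}\iint\omega_\kappa(t-s)\|U(t-s)g(s)\|_{L^p}^2\,dtds\leq C\kappa^{-\frac12}\|g\|_{L^2_{t,x}}^2.
\]
In the last step we used $\omega_\kappa\leq\omega_1$, H\"older's inequality in $t$ and the Strichartz estimate in \eqref{eq:disp}. Finally $U(-t)m_t(D)=m_t(D+t)U(-t)$, and \eqref{eq:mt} is unaffected by a translation of the symbol. So the adjoint of $\mathcal K$ obeys the same bound. This gives the remaining estimate from $L^2_tL^{p'}_x$ to $L^2_{t,x}$.
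\end{proof}

We can now prove the main estimate. It needs decay of the potential only in the direction of the field.

\begin{Prop}\label{prop:half}
Let $V=V_1+V_2$ be real with $\|V_1\|_{L^\infty}+\|V_2\|_{L^\infty_tL^r_x}\leq\Lambda$. Assume that $|V|\leq q(x_1)$ for $x_1>R$. Then there is $\kappa=\kappa(d,r,\Lambda)$ such that for all integers $L\geq L_0(d,r,\Lambda,q,R)$,
\[
\|e^{\kappa(x_1-L)}\one_{x_1<L}u\|_Z+\|(w_L^+)^{\frac12}u\|_{L^2_{t,x}}\leq C_\Lambda\|u_0\|_{L^2}.
\]
\end{Prop}

\begin{proof}
Fix $T>0$ and replace $V$ by $V\one_{|t|\leq T}$. This does not change $u$ on $[-T,T]$. For $L>R$ the quantities
\[
X=\|e^{\kappa(x_1-L)}\one_{x_1<L}\one_{|t|\leq T}u\|_Z,\qquad Y=\|(w_L^+)^{\frac12}\one_{|t|\leq T}u\|_{L^2_{t,x}}
\]
are finite. Split $Vu=F_1+F_2$ with $F_1=\one_{x_1<L}Vu$. Then
\[
\|e^{\kappa(x_1-L)}F_1\|_{Z'}\leq\Lambda X,\qquad F_2=(w_L^+)^{\frac12}g\quad\text{with }\|g\|_{L^2_{t,x}}\leq Y.
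\]
Apply $B_-(D)$ to the first formula in \eqref{eq:two}, apply $B_+(D)$ to the second, and add. We get $u=KF_1+v$, where
\[
v=B_-(D)\big(U(t)u_-+\cR^+F_2\big)+B_+(D)\big(U(t)u_++\cR^-F_2\big).
\]
By Lemma \ref{lem:K} we can fix $\kappa$, depending only on $d$, $r$ and $\Lambda$, so that
\begin{equation}\label{eq:small}
\|e^{\kappa(x_1-L)}KF_1\|_Z\leq\tfrac12X.
\end{equation}
Put $N=\|u_0\|_{L^2}+\delta_L^{1/2}Y$. Since $\|u_\pm\|_{L^2}=\|u_0\|_{L^2}$, Lemma \ref{lem:free} gives
\[
\sup_n\|\one_{S_n}v\|_Z\leq C_\kappa N,\qquad \|(w_L^+)^{\frac12}v\|_{L^2_{t,x}}\leq C_\kappa\delta_L^{\frac12}N,
\]
with $C_\kappa$ independent of $L$ and $T$. Summing over the slabs in $\{x_1<L\}$,
\[
X\leq\tfrac12X+C_\kappa N\sum_{n<L}e^{\kappa(n+1-L)},\qquad\text{so}\qquad X\leq C_\kappa N.
\]
On $\{x_1\geq L\}$ we have $e^{\kappa(x_1-L)}\geq1$ and $w_L^+\leq C\delta_L$. Hence \eqref{eq:small} also gives
\[
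Y\leq C\delta_L^{\frac12}X+C_\kappa\delta_L^{\frac12}N\leq C_\kappa'\delta_L^{\frac12}\|u_0\|_{L^2}+C_\kappa'\delta_LY.
\]
By \eqref{eq:tail}, for all large $L$ we have $\delta_L\leq1$ and $C_\kappa'\delta_L\leq\frac12$. Then $Y$, and hence $X$, is at most $C_\Lambda\|u_0\|_{L^2}$. It remains to let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ac}]
Let $L>R$ be a large integer. Here $\lesssim$ allows constants depending on $L$ and on the parameters listed in the theorem. Proposition \ref{prop:half} gives
\begin{equation}\label{eq:right}
\|\one_{-L\leq x_1<L}u\|_Z+\|(w_L^+)^{\frac12}u\|_{L^2_{t,x}}\lesssim\|u_0\|_{L^2}.
\end{equation}
To treat $\{x_1<-L\}$, truncate $V$ in time as before and put $Y'=\|(w_L^-)^{1/2}\one_{|t|\leq T}u\|_{L^2_{t,x}}$. In the first formula of \eqref{eq:two}, split $Vu$ at $x_1=\pm L$. We estimate the two outer pieces by \eqref{eq:free} and the middle piece by \eqref{eq:dual}. In view of \eqref{eq:right},
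\[
Y'\leq C'\|u_0\|_{L^2}+C\delta_LY',
\]
where $C'$ is independent of $T$ and $C$ is independent of $T$ and $L$. We fix $L$ so large that also $C\delta_L\leq\frac12$, and let $T\to\infty$. This yields
\begin{equation}\label{eq:all}
\|w^{\frac12}u\|_{L^2_{t,x}}+\|\one_{|x_1|\leq R}u\|_Z\lesssim\|u_0\|_{L^2},
\end{equation}
which contains \eqref{eq:ild}.

By \eqref{eq:all}, $Vu=w^{1/2}g+V_2u$ with $\|g\|_{L^2_{t,x}}+\|V_2u\|_{L^2_tL^{p'}_x}\lesssim\|u_0\|_{L^2}$. The Strichartz estimates for $u$ now follow from those for $U(t)$, the second bound in \eqref{eq:dual} and the Christ-Kiselev lemma.

The rest is Kato's argument \cite{Ka}. Apply \eqref{eq:dual} to
\[
U(-t_2)u(t_2)-U(-t_1)u(t_1)=-i\int_{t_1}^{t_2}U(-s)(Vu)(s)ds.
\]
It shows that $U(-t)\cU(t)$ converges strongly as $t\to\pm\infty$. Pairing the same identity with $f\in L^2$ and taking the supremum over $\|u_0\|_{L^2}=1$, we get from \eqref{eq:all}
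\[
\|\cU(t_2)^{-1}U(t_2)f-\cU(t_1)^{-1}U(t_1)f\|_{L^2}\lesssim\|\one_{[t_1,t_2]}w^{\frac12}U(t)f\|_{L^2_{t,x}}+\|\one_{[t_1,t_2]}\one_{|x_1|\leq R}U(t)f\|_Z.
\]
By Lemma \ref{lem:free} the right hand side tends to zero as $t_1,t_2\to+\infty$, and as $t_1,t_2\to-\infty$. So $W_\pm$ exist, and $W_\pm^*$ are the strong limits of $U(-t)\cU(t)$. Both are isometries, being strong limits of unitary operators. Hence $W_\pm$ are unitary.

Finally, for Schwartz $f$ we have $\|(x_1-t^2)U(t)f\|_{L^2}=\|x_1e^{it\Delta}f\|_{L^2}=O(\jb t)$. Thus $\|U(t)f\|_{L^2(x_1\leq L)}\to0$ for every $L\in\R$. By density this holds for all $f\in L^2$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:H}]
Write
\[
\psi(t,x)=e^{i(\frac12\dot\alpha(t)\cdot x+\vartheta(t))}u(t,x-\alpha(t)),\qquad \dot\vartheta=E\alpha_1-\tfrac14|\dot\alpha|^2.
\]
A direct computation shows that this unitary change of unknown turns the equation for $\psi$ into \eqref{eq:main}, with
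\[
V(t,x)=-\sum_jZ_j|x+\alpha(t)-y_j(t)|^{-1}.
\]
It turns the equation without Coulomb terms into $i\partial_tu=H_0u$. Cut each term of $V$ at distance $1$ from its singularity. The singularities stay in a fixed slab. So the inner parts are supported in a fixed slab and bounded in $L^\infty_tL^2_x$, while the outer parts are $O(\jb{x_1}^{-1})$. Thus $V$ is short range with $r=2$. Since $\alpha_1$ is bounded, all the claims follow from Theorem \ref{thm:ac}.
\end{proof}

\section{Sharp lifetime in a weak field}
We restore the parameter $E$ and let it tend to zero. Formulas \eqref{eq:green} and \eqref{eq:two} hold for every $E>0$. In this section constants are independent of $E$ and of $V\in\mathcal V$.

\subsection{Upper bound for all potentials}
Fix $\kappa>\frac\gamma2$. We modify the Green's function at energies $\mu\geq-\kappa^2$ by a term of rank one:
\[
\mathcal G_\mu(x_1,y)=G^+_\mu(x_1,y)-\pi\one_{\mu\geq-\kappa^2}\,\Gamma^+_\mu(x_1)A_\mu(y).
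\]

\begin{Lem}\label{lem:kernel}
As $E\to0$, uniformly for $\mu\in\R$ and $x_1,y\in[-R,R]$,
\[
e^{\kappa(x_1-y)}|\mathcal G_\mu(x_1,y)|\leq\frac{1+o(1)}{2\kappa}.
\]
\end{Lem}

\begin{proof}
Put $k_\pm=(\kappa^2\pm ER)^{1/2}$, so that $k_\pm\to\kappa$. If $\mu<-\kappa^2$, the arguments of the Airy functions are at least $E^{-2/3}k_-^2$, which tends to infinity. By \eqref{eq:asym},
\[
|\mathcal G_\mu(x_1,y)|=|G^+_\mu(x_1,y)|\leq\frac{1+o(1)}{2k_-}e^{-k_-|x_1-y|}.
\]
This suffices because $|x_1-y|\leq2R$.

If $\mu\geq-\kappa^2$, then $\mathcal G_\mu(x_1,y)$ vanishes for $y\leq x_1$. For $y>x_1$ it equals the real function
\[
S(y)=\pi\big(A_\mu(x_1)\Gamma^+_\mu(y)-\Gamma^+_\mu(x_1)A_\mu(y)\big).
\]
Since $\Ai\Bi'-\Ai'\Bi=1/\pi$, this function solves
\[
S''+QS=0,\qquad Q(y)=Ey+\mu,\qquad S(x_1)=0,\quad S'(x_1)=-1.
\]
Write $s=y-x_1>0$. When $|\mu|\leq\kappa^2$ we have $|Q|\leq k_+^2$, and Picard iteration gives
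\[
|S(y)|\leq\frac{\sinh(k_+s)}{k_+}\leq\frac{e^{k_+s}}{2k_+},
\]
which again suffices. When $\mu>\kappa^2$, the function $Q$ is positive and increasing, so $S^2+(S')^2/Q$ is nonincreasing. Hence $S'(y)^2\leq Q(y)/Q(x_1)=1+o(1)$ and $|S(y)|\leq(1+o(1))s$. We conclude because $se^{-\kappa s}\leq\frac1{e\kappa}<\frac1{2\kappa}$.
\end{proof}

\begin{Prop}\label{prop:upper}
For every $\kappa>\frac\gamma2$ and all small $E$,
\[
\cT(E)\leq CE^{-\frac13}\exp\Big(\frac{4\kappa^3}{3E}\Big).
\]
\end{Prop}

\begin{proof}
Let $V\in\mathcal V$ and $\|u_0\|_{L^2}=1$. As before we may assume that $V$ vanishes for $|t|>T$, provided that the bound is independent of $T$. Then $F=Vu\in L^2_{t,x}$. From \eqref{eq:two} we have $u_+-u_-=-i\int U(-s)F(s)ds$, that is,
\[
\int A_\mu(y)\tilde F(y)dy=i(u_+^\sharp-u_-^\sharp).
\]
Inserting this in \eqref{eq:green} gives
\[
\tilde u(x_1)=2\pi u_-^\sharp A_\mu(x_1)-i\pi\one_{\mu\geq-\kappa^2}(u_+^\sharp-u_-^\sharp)\Gamma^+_\mu(x_1)-\int\mathcal G_\mu(x_1,y)\tilde F(y)dy.
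\]
By \eqref{eq:airy}, on $[-R,R]$ we have
\[
|A_\mu|+\one_{\mu\geq-\kappa^2}|\Gamma^+_\mu|\leq CE^{-\frac16}e^{2\kappa^3/(3E)}.
\]
Multiply the formula for $\tilde u$ by $e^{\kappa x_1}$ and take the $L^2$ norm in $(\tau,\eta)$. By Lemma \ref{lem:kernel}, Minkowski's inequality and Plancherel's theorem, for almost every $x_1\in[-R,R]$,
\[
e^{\kappa x_1}\|u(x_1)\|_{L^2_{t,x'}}\leq CE^{-\frac16}e^{2\kappa^3/(3E)}+\frac{1+o(1)}{2\kappa}\int_{-R}^Re^{\kappa y}\|F(y)\|_{L^2_{t,x'}}dy.
\]
The right hand side is finite, so the essential supremum $\Theta$ of the left hand side is finite. Since $|F|\leq\rho|u|$, the integral is at most $\gamma\Theta$. As $\gamma<2\kappa$, this term can be absorbed for small $E$. Thus $\Theta\leq CE^{-1/6}e^{2\kappa^3/(3E)}$, and the claim follows by integrating in $x_1$.
\end{proof}

\subsection{Lower bound for narrow static wells}
The matching example is the classical tunnelling resonance. We include the construction for completeness.

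\begin{Prop}\label{prop:lower}
We have $\liminf_{E\to0^+}E\log\cT(E)\geq\gamma^3/6$.
\end{Prop}

\begin{proof}
We use $V=-\frac\gamma{2\epsilon}\one_{|x_1|\leq\epsilon}$ with $0<\epsilon<R$, which belongs to $\mathcal V$. The variables separate, so we may assume $d=1$ and write $x=x_1$.

For $k>0$ put $\mu=-k^2$ and $\beta(x)=\Bi(E^{-2/3}(k^2-Ex))$. Let $\varphi$ be the solution of $(h+V-\mu)\varphi=0$ which equals $A_\mu/A_\mu(-\epsilon)$ for $x\leq-\epsilon$. It is a nonzero multiple of $\beta$ on $x\geq\epsilon$ exactly when
\[
J_E(k):=\varphi'(\epsilon)-\frac{\beta'(\epsilon)}{\beta(\epsilon)}\varphi(\epsilon)=0.
\]
By \eqref{eq:asym}, $A_\mu'/A_\mu\to k$ and $\beta'/\beta\to-k$ at fixed points as $E\to0$. Therefore
\[
J_E(k)\to2k\cos(2\omega\epsilon)+\Big(\frac{k^2}\omega-\omega\Big)\sin(2\omega\epsilon),\qquad \omega^2=\frac\gamma{2\epsilon}-k^2.
\]
This limit tends to $2k-\gamma$ as $\epsilon\to0$. Given $0<\nu<\frac\gamma2$, we fix $\epsilon$ so small that the limit has opposite signs at $k=\frac\gamma2\pm\nu$. Then for all small $E$ the continuous function $J_E$ has a zero $k$ with $|k-\frac\gamma2|\leq\nu$. We take this $k$ and rescale $\varphi$ so that $\varphi=\beta$ on $x\geq\epsilon$.

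Put $M=e^{2k^3/(3E)}$, and write $\preceq$ for an inequality up to a factor $CE^{-C}$. By \eqref{eq:airy} and \eqref{eq:asym},
\begin{itemize}
\item $M\preceq\varphi$ on $[\epsilon,R]$;
\item $|\varphi|+|\varphi'|\preceq M$ on $[\epsilon,k^2/E]$;
\item $|\varphi^{(j)}(x)|\preceq\jb{x-k^2/E}^{\frac j2-\frac14}$ for $x\geq k^2/E$ and $j=0,1$.
\end{itemize}
Solving the equation across $[-\epsilon,\epsilon]$ and using the decay of $\Ai$, we also get $|\varphi|\preceq Me^{kx}$ for $x\leq\epsilon$.

Let $\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Set $\phi=\chi(x/M^4)\varphi$. The bounds above give $\|\phi\|_{L^2}\preceq M$ and
\[
M\preceq n_1:=\|\phi\|_{L^2(-R,R)},\qquad n_2:=\|(h+V-\mu)\phi\|_{L^2}\preceq M^{-4}\cdot M\cdot M^2=M^{-1}.
\]
The three factors in the last estimate come from the derivative of the cutoff, the size of $\varphi'$, and the square root of the length of $[M^4,2M^4]$.

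Since $\|e^{-it(h+V)}\phi-e^{-it\mu}\phi\|_{L^2}\leq n_2|t|$, the solution with data $\phi$ has $L^2(-R,R)$ norm at least $n_1/2$ for $0\leq t\leq n_1/(2n_2)$. Hence
\[
M^2\preceq\frac{n_1^3}{8n_2\|\phi\|_{L^2}^2}\leq\cT(E).
\]
It follows that $\liminf E\log\cT(E)\geq\frac43(\frac\gamma2-\nu)^3$, and we let $\nu\to0$.
\end{proof}

Letting $\kappa$ decrease to $\frac\gamma2$ in Proposition \ref{prop:upper} gives $\limsup E\log\cT(E)\leq\gamma^3/6$. Together with Proposition \ref{prop:lower}, this proves Theorem \ref{thm:life}.

\end{document}
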